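\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{A Sharp Existence Criterion for Steady Multiple Vortex Patches and the Vortex-Wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady planar Euler flows made of $k\geq2$ vortex patches with prescribed circulations $\kappa_1,\dots,\kappa_k$. We prove that such flows exist in every bounded, finitely connected domain without punctures if and only if $(\sum\kappa_i)^2<\sum\kappa_i^2$, and that no condition is needed if the domain has a hole. Nothing is assumed about the Kirchhoff-Routh function or the smoothness of the boundary. The patches can be arbitrarily small, and they can be embedded in a bounded background vorticity of one sign with any prescribed distribution. As they shrink, the flows converge to steady solutions to the vortex-wave system. For circulations outside finitely many quadrics the limit has exactly $k$ point vortices.
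\end{abstract}
\end{frontmatter}

\section{Introduction}

Marchioro and Pulvirenti \cite{MP} proposed the vortex-wave system as a model for a planar ideal fluid whose vorticity is the sum of a bounded function $\omega$, the background, and $k$ point vortices $x_i$ with strengths $\kappa_i$. In a bounded domain $D$ it reads
\begin{equation}\label{vw}
\begin{cases}
\partial_t\omega+J\nabla\big(G*\omega+\sum_{j}\kappa_jG(\cdot,x_j)\big)\cdot\nabla\omega=0,\\[2pt]
\frac{dx_i}{dt}=J\big(\nabla G*\omega(x_i)+\sum_{j\neq i}\kappa_j\nabla_xG(x_i,x_j)-\kappa_i\nabla H(x_i)\big),
\end{cases}
\end{equation}
where $G$ is the Green's function, $2H$ is the Robin function and $J$ is the clockwise rotation by a right angle. Thus the background is carried by the whole velocity field, and each vortex is carried by everything except its own singular field. For the Cauchy problem we refer to \cite{LM,Me,MP}. When $\omega=0$ the system is Hamiltonian, and its Hamiltonian is the Kirchhoff-Routh function
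\begin{equation}\label{KR}
W(x_1,\dots,x_k)=\sum_{i<j}\kappa_i\kappa_jG(x_i,x_j)-\sum_i\kappa_i^2H(x_i).
\end{equation}

Cao and Wang \cite{CW1} constructed steady solutions to \eqref{vw} with one point vortex and a patch as background, as limits of steady Euler flows. In \cite{CW2} they treated several vortices, provided $W$ has a suitable strict local extremum. The theory of steady Euler flows with concentrated vorticity is in a similar state. One vortex, or two of opposite signs, can be obtained in any smooth domain by a direct variational argument \cite{CW3,SV,T}. For general $k$, the known theorems produce flows near a given critical point of $W$ that is nondegenerate or stable in a suitable sense \cite{CLW,CPY,LWZ,Wan}. They leave open the basic question: \emph{for which circulations are there such flows at all?}

The difficulty is that $W$ is in general unbounded in both directions, and may have no critical point. For instance, it has none if $D$ is convex and $k\geq2$ vortices have equal strengths \cite{GT}. Critical points are known to exist for alternating unit strengths in domains with an axis of symmetry \cite{BPW}, and for equal strengths in multiply connected domains \cite{DKM}. In a general smooth domain, Bartsch and Pistoia \cite{BP} treated $k=3,4$ with alternating signs. Kuhl \cite{Ku} treated any $k$, under nonresonance conditions, when the vortices can be ordered so that the signs alternate and the moduli are monotone. He also obtained a result for multiply connected domains. As far as we know, even the existence of a steady flow with five patches of circulations $1,-1,1,-1,1$ in a general domain has remained open.

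Our purpose is to answer the question above for vortex patches. We show that steady flows with $k$ patches of circulations $\kappa_1,\dots,\kappa_k$ exist in every domain if and only if
\begin{equation}\label{crit}
\Big(\sum_{i=1}^k\kappa_i\Big)^2<\sum_{i=1}^k\kappa_i^2 .
\end{equation}
The construction allows a background with prescribed distribution. Letting the patches shrink, we obtain steady solutions to \eqref{vw} with any number of point vortices.

The proof rests on two observations. The first is topological. Under \eqref{crit} the superlevel sets of $W$ can be compared, in any domain, with those of a function on the complement of a hyperplane arrangement in $\mathbb{CP}^{k-1}$. Critical points of the latter are counted by an Euler characteristic, in the spirit of Varchenko \cite{V} and Orlik and Terao \cite{OT}, and the count $\pm(k-2)!$ is never zero. The second concerns compactness. A group of point vortices with $\sum_{i<j}\kappa_i\kappa_j=0$ can collapse at no cost in energy. This resonance is the obstacle in \cite{BP,Ku}, and it occurs for alternating unit strengths as soon as $k\geq5$. For patches it is broken by the deformation of the cores, whose effect has a sign by the Saint-Venant inequality. This use of the torsion function is borrowed from the rigidity theory of G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}.

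The paper is arranged as follows. Section 2 contains the definitions and the main results. In Section 3 we study a penalized Kirchhoff-Routh function. In Section 4 we set up a variational problem for the vorticity and find a critical point. In Section 5 we show that the penalization is inactive, which gives the steady patches. In Section 6 we pass to the vortex-wave limit.

\section{Main Results}
\subsection{Notations}

We identify $\mathbb R^2$ with $\mathbb C$. Throughout, a \emph{domain} $D$ is a bounded connected open set whose boundary has finitely many components, none of which is a single point. Every bounded simply connected domain qualifies. We write $d(x)=dist(x,\partial D)$, and
\[
\Gamma(x)=-\frac1{2\pi}\ln|x|,\qquad G(x,y)=\Gamma(x-y)-h(x,y),\qquad H(x)=\frac12h(x,x),
\]
where $G$ is the Dirichlet Green's function of $D$. For $\omega\in L^\infty(D)$ we put $G*\omega=\int_DG(\cdot,y)\omega(y)dy$ and $E(\omega)=\frac12\int_D\omega\,G*\omega$. The set of rearrangements of $\omega$ on $D$ is $\mathcal R(\omega)$. The characteristic function of $A$ is $I_A$, and $\ln_+=\max(\ln,0)$. Homology has rational coefficients.

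We fix $k\geq2$ and nonzero real numbers $\kappa_1,\dots,\kappa_k$, and set
\[
F=\{\x\in D^k\,|\,x_i\neq x_j\text{ for }i\neq j\},\qquad q(\Lambda)=\sum_{i,j\in\Lambda,\ i<j}\kappa_i\kappa_j
\]
for $\Lambda\subset\{1,\dots,k\}$. We call $\Lambda$ \emph{resonant} if $|\Lambda|\geq2$ and $q(\Lambda)=0$. With $q=q(\{1,\dots,k\})$, condition \eqref{crit} means $q<0$.

\subsection{Steady solutions in bounded domains}

\begin{definition}
A function $\Omega\in L^\infty(D)$ is a \emph{steady Euler flow} if $\psi=G*\Omega$ satisfies $\int_D\Omega\,J\nabla\psi\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(D)$. It is a \emph{steady $k$-patch flow with circulations $\kappa_i$} if
\[
\Omega=\sum_{i=1}^k\frac{\kappa_i}{|A_i|}I_{A_i},
\]
where the $A_i$ are $C^1$ Jordan domains with pairwise disjoint closures contained in $D$, and $\psi$ is constant on each $\partial A_i$.
\end{definition}

A steady $k$-patch flow is a steady Euler flow, because $\int_AJ\nabla\psi\cdot\nabla\phi=0$ whenever $\psi$ is constant on $\partial A$. For \eqref{vw} we use the weak formulation of \cite{CW1}.

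\begin{definition}
A pair $(\omega,\x)\in L^\infty(D)\times F$ is a \emph{steady solution to the vortex-wave system} if the right-hand side of the second equation in \eqref{vw} vanishes for each $i$, and $\psi=G*\omega+\sum_j\kappa_jG(\cdot,x_j)$ satisfies $\int_D\omega\,J\nabla\psi\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(D)$.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{A}
The following statements are equivalent.

(1) The inequality \eqref{crit} holds.

(2) Every domain carries a steady $k$-patch flow with circulations $\kappa_i$.

(3) The unit disc carries a steady $k$-patch flow with circulations $\kappa_i$.
\end{theorem}

For example, $n_+$ patches of circulation $1$ and $n_-$ patches of circulation $-1$ can be put in equilibrium in every domain exactly when $(n_+-n_-)^2<n_++n_-$. This includes $\kappa_i=(-1)^i$ for all $k\geq2$. The existence part is the case $\omega_0=0$ of the next theorem.

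\begin{theorem}\label{B}
Assume that \eqref{crit} holds or that $D$ is not simply connected. Let $\omega_0\in L^\infty(D)$, $\omega_0\geq0$. Then for every sufficiently small $\eps>0$ there exist $\x^\eps\in F$ and a steady Euler flow
\[
\Omega^\eps=\omega^\eps+\sum_{i=1}^k\frac{\kappa_i}{\pi\eps^2}I_{A_i^\eps},\qquad\psi^\eps=G*\Omega^\eps,
\]
with the following properties.

(1) $\omega^\eps\in\mathcal R(\omega_0)$, and $\omega^\eps$ is a nondecreasing function of $\psi^\eps$.

(2) $A_i^\eps$ is a $C^1$ Jordan domain of area $\pi\eps^2$ with closure in $B_{2\eps}(x_i^\eps)$, the function $\psi^\eps$ is constant on $\partial A_i^\eps$, and $|A_i^\eps\,\triangle\,B_\eps(x_i^\eps)|=o(\eps^2)$.

(3) As $\eps\to0$, $d(x_i^\eps)$ stays bounded away from zero, and $|x_i^\eps-x_j^\eps|/\eps\to+\infty$ for $i\neq j$.
\end{theorem}

\begin{theorem}\label{C}
Under the assumptions of Theorem \ref{B}, along a sequence $\eps\to0$ we have $\omega^\eps\to\omega\in\mathcal R(\omega_0)$ in $L^2(D)$ and $x_i^\eps\to x_i\in D$. The indices with a common limit form either a singleton or a resonant set. If each limit point is given the sum of the corresponding circulations, these points and $\omega$ form a steady solution to the vortex-wave system, and $\omega$ is a nondecreasing function of its stream function.

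In particular, suppose that no set is resonant. Then the vortex-wave system has a steady solution with $k$ distinct point vortices of strengths $\kappa_i$ and background in $\mathcal R(\omega_0)$, and $W$ has a critical point. If moreover \eqref{crit} holds and all critical points of $W$ are nondegenerate, there are at least $2(k-2)!$ of them in $F$.
\end{theorem}

\begin{remark}
The case $\omega_0\leq0$ follows by changing all signs. If $\omega_0=\mu I_A$, the background has the form $\mu I_{\{\psi>b\}}$, as in \cite{CW1} for $k=1$.
\end{remark}

\begin{remark}
In the unit disc \eqref{crit} is also necessary for $W$ to have a critical point. There $h(x,y)=-\frac1{2\pi}\ln|1-x\bar y|$, and differentiating $W(t\x)$ at $t=1$ gives $q=-\sum_{n\geq1}|\sum_i\kappa_ix_i^n|^2<0$. For resonant strengths we do not prove that $W$ itself has a critical point, since the patches of a resonant set may approach each other. This question remains open, in particular for $\kappa_i=(-1)^i$ and $k\geq5$.
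\end{remark}

\section{The Penalized Kirchhoff-Routh Function}

\begin{lemma}\label{green}
Uniformly for $x,y\in D$ and $\x\in D^k$,
\begin{gather}
2\pi G(x,y)=\ln_+\frac{d(x)}{|x-y|}+O(1),\qquad 4\pi H(x)=-\ln d(x)+O(1),\label{g1}\\
|\nabla_xh(x,y)|\leq\frac1{2\pi d(x)},\qquad\sum_{i,j}\kappa_i\kappa_jh(x_i,x_j)\geq-C.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
Comparison with $B_{d(x)}(x)$ gives $2\pi G\geq\ln_+(d(x)/|x-y|)$. For the upper bound let $b\in\partial D$ be nearest to $x$. In the component of $\partial D$ containing $b$ choose $p$ with $|p-b|\geq c$, where $c>0$ depends only on $D$. The map $T(z)=1/(z-p)$ sends $D$ into a simply connected plane domain that omits $Tb$. Koebe's one-quarter and growth theorems, applied to that domain, give
\[
e^{2\pi G(x,y)}\leq2+4\frac{|Tx-Tb|}{|Tx-Ty|}=2+4\frac{d(x)|y-p|}{|x-y||b-p|}\leq 2+\frac{Cd(x)}{|x-y|}.
\]
This proves the first formula in \eqref{g1}, and the second follows as $y\to x$.

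The gradient bound holds because $h(x,y)$ is the average of $\Gamma(x-\cdot)$ with respect to harmonic measure at $y$. Finally, let $B$ be a disc containing $\overline D$. By the Dirichlet principle, $G_B-G=h-h_B$ is a positive semidefinite kernel on $D$. Test it with a sum of radial bumps of masses $\kappa_i$ centered at the $x_i$, and use the mean value property. Since $h_B$ is bounded on $D\times D$, the last inequality follows.
\end{proof}

Put $W_0(\x)=\sum_{i<j}\kappa_i\kappa_j\Gamma(x_i-x_j)$, so that $W=W_0-\frac12\sum_{i,j}\kappa_i\kappa_jh(x_i,x_j)$. Fix $\sigma>0$ with
\begin{equation}\label{sigma}
\sigma k^2<\frac{\kappa_i^2}{4\pi}\ \text{ for all }i,\qquad\sigma k^2<\frac{|q(\Lambda)|}{2\pi}\ \text{ whenever }q(\Lambda)\neq0 .
\end{equation}
Fix a smooth $\varphi$ with $0\leq\varphi'\leq1$, $\varphi=0$ on $(-\infty,0]$ and $\varphi'=1$ on $[1,\infty)$. For $0<\tau\leq1$ define
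\[
P_\tau(\x)=\sigma\sum_{i<j}\varphi\Big(\ln\frac{\tau}{|x_i-x_j|}\Big),\qquad W_\tau=W+P_\tau .
\]
By \eqref{g1} the smooth function $\rho=e^{-4\pi H}$ is comparable to $d$. Hence
\[
\|\xi\|^2=\sum_i\frac{|\xi_i|^2}{\rho(x_i)^2}+\sum_{i<j}\frac{|\xi_i-\xi_j|^2}{|x_i-x_j|^2}
\]
is a complete Riemannian metric on $F$.

When we consider a sequence in $F$, we always pass to a subsequence along which all ratios of the numbers $|x_i-x_j|$ and $d(x_i)$ converge in $[0,+\infty]$, and we omit the index of the sequence. A set $\Lambda$ with $|\Lambda|\geq2$ is a \emph{cluster} if the diameter of $\{x_i\}_{i\in\Lambda}$ is $o(d(x_i))$ and $o(|x_i-x_j|)$ for all $i\in\Lambda$, $j\notin\Lambda$. Given a cluster, pick $i_0\in\Lambda$ and define its dilation $\xi^\Lambda$ by
\[
\xi^\Lambda_i=x_i-x_{i_0}\ \ (i\in\Lambda),\qquad\xi_i^\Lambda=0\ \ (i\notin\Lambda).
\]
Then $|\xi_i^\Lambda|=o(d(x_i))$ and $\|\xi^\Lambda\|\leq k$ eventually. By \eqref{g2}, uniformly in $\tau$,
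\begin{equation}\label{dil}
dW_\tau(\xi^\Lambda)=-\frac{q(\Lambda)}{2\pi}-\sigma\sum_{i,j\in\Lambda,\ i<j}\varphi'\Big(\ln\frac\tau{|x_i-x_j|}\Big)+o(1).
\end{equation}

\begin{lemma}\label{comp}
Consider a sequence $(\tau,\x)\in(0,1]\times F$ along which $W_\tau(\x)$ is bounded from below and $\limsup|dW_\tau(\xi^\Lambda)|\leq\sigma/2$ for every cluster $\Lambda$. Then

(1) every cluster is resonant, and eventually $|x_i-x_j|>\tau/3$ for all distinct $i,j$ in a common cluster;

(2) $\liminf d(x_i)>0$ for every $i$.

\noindent In particular, the sequence is relatively compact in $F$ if $\tau$ is fixed or if no set is resonant.
\end{lemma}

\begin{proof}
Statement (1) follows from \eqref{dil} and \eqref{sigma}, since $\varphi'(t)=1$ for $t\geq\ln3$.

For (2), call $i$ and $j$ equivalent if $|x_i-x_j|=o(d(x_i))$. Consider one equivalence class with at least two elements. Let $r_0$ be the distance from one of its points to $\partial D$, and let $r_1\gg\dots\gg r_m$ represent the different orders of magnitude of its mutual distances. For $l\geq1$, the nontrivial classes $\Lambda$ of the relation $|x_i-x_j|=O(r_l)$ inside it are clusters. Summing over the pairs in the class,
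\[
\sum_{i<j}\kappa_i\kappa_j\ln\frac{r_0}{|x_i-x_j|}=\sum_{l=1}^m\ln\frac{r_{l-1}}{r_l}\sum_{\Lambda\text{ of level }l}q(\Lambda)+O(1).
\]
All these $q(\Lambda)$ vanish, and inequivalent pairs satisfy $|x_i-x_j|\geq c\,d(x_i)$. Therefore
\begin{equation}\label{tele}
\sum_{1\leq i<j\leq k}\kappa_i\kappa_j\ln_+\frac{d(x_i)}{|x_i-x_j|}=O(1).
\end{equation}
By (1), equivalent pairs contribute $O(1)$ to $P_\tau$. Using \eqref{g1} we get
\begin{equation}\label{upper}
W_\tau(\x)\leq C+\sum_i\Big(\frac{\kappa_i^2}{4\pi}\ln d(x_i)+\sigma k\ln_+\frac1{d(x_i)}\Big).
\end{equation}
Now (2) follows from \eqref{sigma}. Given (2), two points can approach each other only inside a cluster, and this proves the last assertion.
\end{proof}

We shall use the following facts from Morse theory, see \cite{Ch}. Let $V$ be a smooth function on a complete Riemannian manifold, and suppose that on $\{V\geq a\}$ the norm $\|dV\|$ is bounded away from zero outside a compact set. Above the level $a$, the superlevel sets change by deformation retractions as long as no critical value is crossed. If $a<b$ are regular values and the critical points between them are nondegenerate, then the total dimension of $H_*(\{V\geq a\},\{V\geq b\})$ is at most their number. Its Euler characteristic is the sum of the indices of the corresponding zeros of $-dV$.

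Let $S=\{\z\in\mathbb C^k\,|\,|\z|=1,\ z_i\neq z_j\text{ for }i\neq j\}$, and let $V_\tau$ be the restriction of $W_0+P_\tau$ to $S$.

\begin{lemma}\label{proj}
There exist $a_1$ independent of $\tau$, and $b_1=b_1(\tau)$, such that for all $b\geq b_1$ the inclusion induces an isomorphism
\[
H_*(\{V_\tau\geq a_1\},\{V_\tau\geq b\})\longrightarrow H_*(S,\{V_\tau\geq b_1\}).
\]
These spaces have total dimension at least $2(k-2)!$.
\end{lemma}

\begin{proof}
The function $V_\tau$ descends to $X=S/S^1\subset\mathbb{CP}^{k-1}$, and $\arg(z_1-z_2)$ identifies $S$ with $S^1\times X$. Normalizing $z_2-z_1=1$, we see that $X$ is the product of $\mathbb C$ and the space of $k-2$ distinct points in $\mathbb C\setminus\{0,1\}$. The Fadell--Neuwirth fibrations \cite{FN} then give
\[
\chi(X)=(-1)(-2)\cdots(-(k-2))=(-1)^k(k-2)!.
\]
The complex $1$-forms
\[
\theta_{ij}=\frac{dz_i-dz_j}{z_i-z_j}-\frac{\sum_l\bar z_l\,dz_l}{|\z|^2}\qquad(i<j)
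\]
are well defined on $X$, and $\mathrm{Re}\,\theta_{ij}=d\ln(|z_i-z_j|/|\z|)$. Adding $\sum|\theta_{ij}|^2$ to the Fubini--Study metric gives a complete metric on $X$. We define clusters on $S$ as before, with $d$ replaced by $1$. For a cluster $\Lambda$, the Fubini--Study length of $\xi^\Lambda$ tends to $0$, while $\theta_{ij}(\xi^\Lambda)$ tends to $1$ if $i,j\in\Lambda$ and to $0$ otherwise.

Put $c_{ij}(0)=-\frac{\kappa_i\kappa_j}{2\pi}-\sigma$. Since $\varphi(\ln(\tau/r))+\ln r$ is constant for small $r$,
\[
dV_\tau=\mathrm{Re}\sum_{i<j}c_{ij}(0)\theta_{ij}+df
\]
with $f$ smooth on all of $\mathbb{CP}^{k-1}$. For complex weights $c_{ij}$ write $c_\Lambda=\sum_{i,j\in\Lambda,\,i<j}c_{ij}$. By \eqref{sigma}, $c_\Lambda(0)\neq0$ whenever $|\Lambda|\geq2$. The complement of finitely many complex hyperplanes is connected. So there is a path of complex weights $c_{ij}(t)$, $0\leq t\leq1$, with $c_{ij}(1)=1$, along which no such $c_\Lambda$ vanishes. Set
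\[
\alpha_t=\mathrm{Re}\sum_{i<j}c_{ij}(t)\theta_{ij}+(1-t)df .
\]
A sequence leaving every compact subset of $X$ has a cluster $\Lambda$. Along it $\|\xi^\Lambda\|$ is bounded, and $\alpha_t(\lambda\xi^\Lambda)=\mathrm{Re}(\lambda c_\Lambda(t))+o(1)$ uniformly for $t\in[0,1]$ and $\lambda\in\mathbb C$ with $|\lambda|=1$. Hence $\|\alpha_t\|\geq c>0$ outside a compact set, uniformly in $t$. It follows that the total index of the zeros of $\alpha_t$ does not depend on $t$.

Let $b_1$ exceed all critical values of $V_\tau$. After a compactly supported perturbation to a Morse function, we see that the total index of $-\alpha_0$ is $\chi(X,\{V_\tau\geq b_1\})$. The form $\alpha_1$ is the differential of $\sum\ln(|z_i-z_j|/|\z|)$, whose superlevel sets are compact and are empty at high levels. So the total index of $-\alpha_1$ is $\chi(X)$. Thus $\chi(X,\{V_\tau\geq b_1\})=\pm(k-2)!$, and the K\"unneth formula gives the bound on the dimension.

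It remains to bound the critical values of $V_\tau$ from below, uniformly in $\tau$. Formula \eqref{dil} also holds for $V_\tau$. Hence, along any sequence of critical points with $\tau$ varying, all clusters are resonant. Then $W_0=O(1)$ by the proof of \eqref{tele}, and $P_\tau\geq0$. Any $a_1$ below the resulting bound has the required property.
\end{proof}

\begin{proposition}\label{top}
Assume that $q<0$ or that $D$ is not simply connected. There exists $a_0$, independent of $\tau$, such that for each $\tau$ and all sufficiently large $b\leq b'$ the map
\begin{equation}\label{map}
H_*(\{W_\tau\geq a_0\},\{W_\tau\geq b'\})\longrightarrow H_*(F,\{W_\tau\geq b\})
\end{equation}
is nonzero. If $q<0$, its rank is at least $2(k-2)!$.
\end{proposition}

\begin{proof}
Suppose $q<0$. We may assume $B_{2r}(0)\subset D$ with $r\leq1$. Define $\iota:S\to F$ by $\iota(\z)=r\z$, and $\Pi:F\to S$ by $\Pi(\x)=\x/|\x|$, so that $\Pi\circ\iota$ is the identity. Since $h$ is bounded on $B_r\times B_r$ and $P_\tau(r\z)\geq P_\tau(\z)$, we have $W_\tau\circ\iota\geq V_\tau-C$. By \eqref{g2} and \eqref{sigma},
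\[
W_\tau(\x)\leq V_\tau(\Pi\x)+\frac{|q|}{2\pi}\ln|\x|+\sigma k^2\ln_+\frac1{|\x|}+C\leq V_\tau(\Pi\x)+C.
\]
Fix one constant $C$, independent of $\tau$, for both estimates. Take $a_0=a_1-C$ and $b'\geq b\geq b_1+C$. Composing $\iota_*$, the map \eqref{map} and $\Pi_*$, we obtain the isomorphism of Lemma \ref{proj} for the level $b'+C$. The bound on the rank follows.

If $D$ is not simply connected we use a linking of the kind introduced in \cite{DKM,Ku}. There are $p\notin D$ and $k$ disjoint Jordan curves in $D$ that wind once around $p$. Their product is a torus $\mathbb T\subset F$, and we take $a_0=\min_{\mathbb T}W$. The map $\Theta(\x)=(\arg(x_i-p))_i$ has degree $\pm1$ from $\mathbb T$ to $(S^1)^k$. Fix $\theta\in(S^1)^k$ with distinct entries. On $\Theta^{-1}(\theta)$ we have $|x_i-x_j|\geq c|x_i-p|\geq c\,d(x_i)$, so \eqref{upper} holds and $W_\tau$ is bounded from above. For large $b$, therefore, $\Theta$ maps $\{W_\tau\geq b\}$ into $(S^1)^k\setminus\{\theta\}$. It follows that $[\mathbb T]\neq0$ in $H_k(F,\{W_\tau\geq b\})$.
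\end{proof}

\section{Variational Problem}

We first describe the sets in which the cores and the background will vary. For a bounded $C^1$ domain $A$ let $T(A)=\int_Aw$, where $-\Delta w=1$ in $A$ and $w=0$ on $\partial A$. The Saint-Venant inequality (see \cite{BDV,P}) states that
\begin{equation}\label{sv}
T(A)\leq\frac{|A|^2}{8\pi},\quad\text{with equality only for discs.}
\end{equation}
If $u\in C^1(\overline A)$ is constant on $\partial A$ and $-\Delta u=c$ in $A$, integration by parts gives
\begin{equation}\label{tors}
\int_Ay\cdot\nabla u\,dy=-2c\,T(A).
\end{equation}
If $|A|=\pi$ and $v=I_A/\pi$, symmetrization of the double integrals gives
\begin{equation}\label{self}
\int_A\nabla\Gamma*v\,dy=0,\qquad\int_Ay\cdot\nabla\Gamma*v\,dy=-\frac14.
\end{equation}
Let $B_r=B_r(0)$ and $v_0=I_{B_1}/\pi$. For $\delta\geq0$ define the convex set
\[
\mathcal K_\delta=\Big\{v\in L^2(B_2)\,\Big|\,0\leq v\leq\frac1\pi,\ \int v=1,\ \int yv=0,\ \int|y|^2v\leq\frac12+\delta\Big\}.
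\]
Note that $\mathcal K_0=\{v_0\}$.

\begin{lemma}\label{shape}
There exist $\delta,\eta>0$ with the following property. Let $g\in C^1(\overline{B_2})$ with $\|\nabla g\|_\infty\leq\eta$, and suppose that $v\in\mathcal K_\delta$ maximizes $\zeta\mapsto\int\zeta\,(\Gamma*v+g)$ over $\mathcal K_\delta$. Then $v=I_A/\pi$ for a $C^1$ Jordan domain $A$ with $\overline A\subset B_2$, and
\[
\Gamma*v+g-y\cdot\int v\nabla g\quad\text{is constant on }\partial A.
\]
Moreover, $|A\triangle B_1|\to0$ as $\|\nabla g\|_\infty\to0$.
\end{lemma}

\begin{proof}
We may assume $g(0)=0$. We apply the multiplier rule for convex problems on the set $\{0\leq\zeta\leq1/\pi\}$, that is, a separation argument in $\mathbb R^5$. It gives $\alpha,\beta\geq0$, $\lambda\in\mathbb R^2$ and $b\in\mathbb R$ with $\alpha+\beta+|\lambda|+|b|=1$ such that
\begin{equation}\label{sign}
v=\tfrac1\pi\text{ on }\{u>0\},\quad v=0\text{ on }\{u<0\},\quad u=\alpha(\Gamma*v+g)+\lambda\cdot y-\beta|y|^2-b.
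\end{equation}
Furthermore $\beta=0$ unless $\int|y|^2v=\frac12+\delta$.

Consider any sequence satisfying \eqref{sign}, with $v\in\mathcal K_\delta$, $\delta\to0$ and $\|\nabla g\|_\infty\to0$. Then $v\to v_0$ weakly. Along a subsequence the multipliers converge, and $u$ converges in $C^1(\overline{B_2})$ to a function $u_0$ that is nonnegative in $B_1$ and nonpositive outside. Thus $u_0=0$ on $\partial B_1$. This forces $\lambda=0$ and $\alpha+\beta>0$ in the limit, so $u_0$ is radial with $\partial_ru_0<0$ for $r>0$. By the implicit function theorem, we can therefore fix $\delta>0$ so small that for small $\|\nabla g\|_\infty$, \eqref{sign} implies the following: $\alpha+\beta>0$, the set $A=\{u>0\}$ is a $C^1$ Jordan domain with closure in $B_2$, and $v=I_A/\pi$. Then $\int_A\nabla u=0$ and \eqref{self} give
\begin{equation}\label{lam}
\lambda=-\alpha\int v\nabla g .
\end{equation}

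Now keep $\delta$ fixed and let $\|\nabla g\|_\infty\to0$. Any weak limit of $v$, with the limiting multipliers, satisfies \eqref{sign} with $g=0$. So it equals $I_A/\pi$ with $A$ as above, and $\lambda=0$. In $A$ we have $-\Delta u=\alpha/\pi+4\beta$. By \eqref{tors} and \eqref{self},
\[
2\Big(\frac\alpha\pi+4\beta\Big)T(A)=\frac\alpha4+2\beta\int_A|y|^2\geq\frac\alpha4+\pi\beta=2\Big(\frac\alpha\pi+4\beta\Big)\frac\pi8 .
\]
By \eqref{sv}, $A$ is a disc, hence $A=B_1$. Thus $v\to v_0$ weakly, and so in $L^1$, as $\|\nabla g\|_\infty\to0$. For small $\eta$ the constraint on the second moment is therefore inactive, so $\beta=0$ and $\alpha>0$. The conclusion follows from \eqref{lam}.
\end{proof}

We fix this $\delta$ and write $\mathcal K=\mathcal K_\delta$. Let $\mathcal C$ be the closed convex hull of $\mathcal R(\omega_0)$ in $L^2(D)$. Every $\zeta\in\mathcal C$ satisfies $0\leq\zeta\leq\|\omega_0\|_\infty$, $\int\zeta=\int\omega_0$ and $\|\zeta\|_2\leq\|\omega_0\|_2$. The next lemma is essentially due to Burton \cite{B}.

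\begin{lemma}\label{rear}
Let $\psi\in L^2(D)\cap W^{1,1}_{loc}(D)$, and let $\omega$ maximize $\int\zeta\psi$ over $\zeta\in\mathcal C$. Suppose $\omega=0$ a.e.\ on every level set of $\psi$. Then $\omega\in\mathcal R(\omega_0)$, $\omega=f(\psi)$ with $f$ bounded and nondecreasing, and $\int\omega J\nabla\psi\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(D)$.
\end{lemma}

\begin{proof}
Let $\omega_0^*$ and $\psi^*$ be the right-continuous nonincreasing rearrangements, with $\omega_0^*(|D|)=0$, and let $m(t)=|\{\psi>t\}|$. By Ryff's theorem \cite{R}, $\psi=\psi^*\circ\varsigma$ for a measure-preserving map $\varsigma:D\to(0,|D|)$. Put $\tilde\omega=\omega_0^*\circ\varsigma\in\mathcal R(\omega_0)$. For every $t$,
\[
\int_{\{\psi>t\}}\tilde\omega=\int_0^{m(t)}\omega_0^*\geq\int_{\{\psi>t\}}\omega .
\]
The integral over $t\in\mathbb R$ of the difference equals $\int(\tilde\omega-\omega)\psi\leq0$. So equality holds for a.e.\ $t$, and by right-continuity for all $t$. Hence $\int(\tilde\omega-\omega)f(\psi)=0$ for every bounded Borel function $f$.

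In particular $\tilde\omega=0$ a.e.\ on each level set $\{\psi=t\}$ of positive measure, and then $\omega_0^*(m(t))=0$. Outside these sets $\varsigma=m(\psi)$ a.e. Thus $\tilde\omega=f(\psi)$ with $f=\omega_0^*\circ m$. It follows that $\int\tilde\omega\omega=\|\tilde\omega\|_2^2$, so $\|\omega-\tilde\omega\|_2^2=\|\omega\|_2^2-\|\tilde\omega\|_2^2\leq0$. Finally, $\omega\nabla\psi$ is the gradient of $\int_0^\psi f$, which gives the last assertion.
\end{proof}

We now define the functional. The radius of the cores has to depend on the configuration, so that they never meet each other or the boundary. Let
\[
\ell(\x)=\Big(\sum_i\rho(x_i)^{-2}+\sum_{i<j}|x_i-x_j|^{-2}\Big)^{-1/2}.
\]
Fix a smooth nondecreasing $\vartheta$ with $\vartheta(t)\leq t$, $\vartheta(t)=t$ for $t\leq\frac12$ and $\vartheta(t)=1$ for $t\geq2$. For a large constant $L$, chosen below, and for $0<\eps\leq1/(6kL)$, put
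\[
s(\x)=\eps\,\vartheta\Big(\frac{\ell(\x)}{L\eps}\Big),\qquad\tau=6kL\eps .
\]
Then $s\leq\ell/L$, and $s=\eps$ where $\ell\geq2L\eps$. By \eqref{g2}, $|ds(\xi)|\leq Cs\|\xi\|$. In the rest of this section $C$ is independent of $L$ and $\eps$.

The set $\mathcal Q=\mathcal C\times\mathcal K^k$ is convex, and it is compact and metrizable in the weak $L^2$ topology. For $\x\in F$ and $\w=(\omega,v_1,\dots,v_k)\in\mathcal Q$, with $s=s(\x)$, set
\[
\omega_i=\frac{\kappa_i}{s^2}v_i\Big(\frac{\cdot-x_i}s\Big),\qquad\Omega=\omega+\sum_i\omega_i,\qquad\psi=G*\Omega,
\]
\[
\mathcal F(\x,\w)=E(\Omega)+\frac{\ln s}{4\pi}\sum_i\kappa_i^2+P_\tau(\x).
\]
For $y\in\overline{B_2}$ we have $\psi(x_i+sy)=\kappa_i\big(\Gamma*v_i(y)+g_i(y)-\frac{\ln s}{2\pi}\big)$, where
\begin{equation}\label{gi}
\kappa_ig_i(y)=\Big(G*\omega+\sum_{j\neq i}\Gamma*\omega_j-\sum_j\int h(\cdot,z)\omega_j(z)dz\Big)(x_i+sy).
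\end{equation}
The $L^2$ gradients of $\mathcal F$ with respect to $\omega$ and $v_i$ are $\psi$ and $\kappa_i\psi(x_i+s\,\cdot)$. They are continuous from $F\times\mathcal Q$ to $L^2$ with the norm topology, and $\mathcal F$ and $d_\x\mathcal F$ are continuous too. Where $\ell>2L\eps$,
\begin{equation}\label{force}
\nabla_{x_i}\mathcal F=\frac{\kappa_i^2}\eps\int v_i\nabla g_i+\nabla_{x_i}P_\tau .
\end{equation}

\begin{lemma}\label{U}
Write $\mathcal F=W_\tau+U$. There exist $L$ and $M$, independent of $\eps$, such that $|U|\leq M$ and $\|\nabla g_i\|_\infty\leq\eta$. Moreover, along any sequence $(\eps,\x,\w)$ and for every cluster $\Lambda$, we have $\limsup|d_\x U(\xi^\Lambda)|\leq\sigma/2$.
\end{lemma}

\begin{proof}
Expanding the energy gives
\[
\begin{split}
U={}&E(\omega)+\sum_i\frac{\kappa_i^2}2\int v_i\,\Gamma*v_i+\sum_i\kappa_i\int G*\omega(x_i+sy)v_i(y)dy\\
&-\sum_{i<j}\frac{\kappa_i\kappa_j}{2\pi}\iint\ln\Big|1+\frac{s(y-y')}{x_i-x_j}\Big|v_i(y)v_j(y')dydy'\\
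&-\sum_{i,j}\frac{\kappa_i\kappa_j}2\iint\big(h(x_i+sy,x_j+sy')-h(x_i,x_j)\big)v_i(y)v_j(y')dydy'.
\end{split}
\]
For $\omega\in\mathcal C$, Lemma \ref{green} gives $|G*\omega|\leq C$ and $|\nabla G*\omega|\leq C/d$. Also $s\leq Cd(x_i)/L$ and $s\leq|x_i-x_j|/L$. With \eqref{g2} this shows $|U|\leq C$ and $\|\nabla g_i\|_\infty\leq C/L$ for large $L$.

In the direction $\xi^\Lambda$ the logarithmic derivatives of $s$ and $x_i-x_j$ are bounded, so the second line has derivative $O(1/L)$. The derivatives of the other terms are bounded by $C\sum_i(|\xi_i^\Lambda|+s)/d(x_i)\leq C/L+o(1)$. It suffices to take $L$ large.
\end{proof}

From now on $L$ and $M$ are fixed. We call $(\x,\w)$ a \emph{critical point} if $d_\x\mathcal F=0$ and $\langle\nabla_\w\mathcal F,\w'-\w\rangle\leq0$ for all $\w'\in\mathcal Q$.

\begin{proposition}\label{exist}
Under the assumptions of Theorem \ref{B}, $\mathcal F$ has a critical point with $W_\tau(\x)\geq a_0-2M$.
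\end{proposition}

\begin{proof}
Suppose not, and put $a=a_0-2M$. The function
\[
\|d_\x\mathcal F\|+\max_{\w'\in\mathcal Q}\langle\nabla_\w\mathcal F,\w'-\w\rangle
\]
is continuous and positive on $Z=\{W_\tau\geq a\}\times\mathcal Q$. By Lemmas \ref{comp} and \ref{U}, any sequence in $Z$ with $\|d_\x\mathcal F\|\to0$ has a convergent subsequence. So this function exceeds some $c>0$ on $Z$.

Each point of $Z$ therefore has a neighborhood on which one fixed pair $(\xi,\w')\in\mathbb C^k\times\mathcal Q$ satisfies $\|\xi\|<2$ and
\[
d_\x\mathcal F(\xi)+\langle\nabla_\w\mathcal F,\w'-\w\rangle>c.
\]
On this neighborhood take the vector field $(\xi,\w'-\w)$, and on the complement of $Z$ take the zero field. Glue these fields with a locally finite, locally Lipschitz partition of unity on $F\times\mathcal Q$. For this purpose we metrize $\mathcal Q$ by a norm weaker than the $L^2$ norm. The resulting equation has the form $\dot\x=\xi(\x,\w)$, $\dot\w=\w'(\x,\w)-\w$, with $\|\xi\|\leq2$ and $\w'(\x,\w)\in\mathcal Q$. Writing the second equation as
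\[
\w(t)=e^{-t}\w(0)+\int_0^te^{t'-t}\w'(\x(t'),\w(t'))dt',
\]
we solve it by Picard iteration inside the convex set $\mathcal Q$. Since $F$ is complete, we get a continuous semiflow defined for all $t\geq0$. Along it $\mathcal F$ is nondecreasing, and it grows at rate at least $c$ on $Z$.

Fix $\w_*\in\mathcal Q$, and let $\Phi_t(\x)$ be the first component of the trajectory starting at $(\x,\w_*)$. If $W_\tau(\x)\geq a_0$, the trajectory stays in $Z$ because $|U|\leq M$, and so
\[
W_\tau(\Phi_t(\x))\geq W_\tau(\x)-2M+ct .
\]
Thus, for any $b\geq a_0$, the inclusion of $(\{W_\tau\geq a_0\},\{W_\tau\geq b+2M\})$ in $(F,\{W_\tau\geq b\})$ is homotopic, as a map of pairs, to a map into $\{W_\tau\geq b\}$. This contradicts Proposition \ref{top}.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

Let $(\x^\eps,\w^\eps)$ be the critical point of Proposition \ref{exist}. We often drop the superscript. Each $v_i$ maximizes $\int\zeta(\Gamma*v_i+g_i)$ over $\mathcal K$, so Lemma \ref{shape} applies to it. By Lemma \ref{U}, the conclusions of Lemma \ref{comp} hold along every sequence $\eps\to0$. Hence, for small $\eps$,
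\begin{equation}\label{sep}
d(x_i)\geq c>0,\qquad|x_i-x_j|>\frac\tau3=2kL\eps\quad(i\neq j).
\end{equation}
Consequently $\ell^{-2}\leq C+(8L^2\eps^2)^{-1}<(2L\eps)^{-2}$. So $s=\eps$ near $\x^\eps$, and \eqref{force} is valid. The next lemma removes the penalization.

\begin{lemma}\label{far}
$|x_i^\eps-x_j^\eps|/\eps\to+\infty$ as $\eps\to0$, for all $i\neq j$.
\end{lemma}

\begin{proof}
Suppose not. After relabeling and passing to a sequence, each ratio $|x_i-x_1|/\eps$ converges in $[0,+\infty]$, and the set $\Lambda$ of indices with a finite limit has at least two elements. It is a cluster, so $q(\Lambda)=0$ by Lemma \ref{comp}. For $i\in\Lambda$ we may assume that $(x_i-x_1)/\eps\to p_i$ and $v_i\to\bar v_i$ weakly. By \eqref{sep}, $|p_i-p_j|\geq2kL$ for $i\neq j$.

In \eqref{gi}, the background, the regular part $h$ and the vortices outside $\Lambda$ contribute $o(1)$ to $\nabla g_i$. So, up to constants, $g_i$ converges in $C^1(\overline{B_2})$ to the harmonic function
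\[
\bar g_i(y)=\frac1{\kappa_i}\sum_{j\in\Lambda\setminus\{i\}}\kappa_j\,\Gamma*\bar v_j(y+p_i-p_j).
\]
The maximizing property passes to the limit. By Lemma \ref{shape}, $\bar v_i=I_{A_i}/\pi$, and $\Gamma*\bar v_i+\bar g_i+\lambda_i\cdot y$ is constant on $\partial A_i$ for some $\lambda_i\in\mathbb R^2$. Since $\int_{A_i}y=0$, formulas \eqref{sv}--\eqref{self} give
\begin{equation}\label{deficit}
\pi\int\bar v_i\,y\cdot\nabla\bar g_i=\frac14-\frac2\pi T(A_i)\geq0,
\end{equation}
with equality only if $A_i=B_1$.

Next we use $d_\x\mathcal F(\xi^\Lambda)=0$, with $i_0=1$. Since $\varphi'\geq0$, we have $dP_\tau(\xi^\Lambda)\leq o(1)$. Hence \eqref{force} gives in the limit
\[
\sum_{i\in\Lambda}\kappa_i^2\int\bar v_i\,p_i\cdot\nabla\bar g_i\geq0 .
\]
On the other hand, symmetrizing and using $z\cdot\nabla\Gamma(z)=-\frac1{2\pi}$, we find
\[
\sum_{i\in\Lambda}\kappa_i^2\int\bar v_i\,(p_i+y)\cdot\nabla\bar g_i=-\frac{q(\Lambda)}{2\pi}=0 .
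\]
So equality holds in \eqref{deficit} for every $i\in\Lambda$, and all $A_i$ equal $B_1$.

Then $\Gamma*\bar v_1$ is radial, so the harmonic function $\bar g_1+\lambda_1\cdot y$ is constant on $\partial B_1$, hence in $B_1$. But now $\kappa_1\bar g_1=\sum_{j\in\Lambda\setminus\{1\}}\kappa_j\Gamma(\cdot+p_1-p_j)$ in $B_1$. By unique continuation this function cannot be affine, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Statement (3) follows from \eqref{sep} and Lemma \ref{far}. For small $\eps$ it implies that $P_\tau$ vanishes near $\x^\eps$, so \eqref{force} gives
\begin{equation}\label{zero}
\int v_i\nabla g_i=0,\qquad i=1,\dots,k.
\end{equation}
It also implies $\|\nabla g_i\|_\infty\to0$. By Lemma \ref{shape}, $\omega_i=\frac{\kappa_i}{\pi\eps^2}I_{A_i^\eps}$, with $A_i^\eps$ as in (2).

The background $\omega^\eps$ maximizes $\int\zeta\psi^\eps$ over $\mathcal C$. Since $\psi^\eps\in W^{2,2}_{loc}(D)$, we have $\Omega^\eps=-\Delta\psi^\eps=0$ a.e.\ on each level set of $\psi^\eps$. For small $\eps$, $\Omega^\eps\neq0$ a.e.\ on $A_i^\eps$, because $|\kappa_i|/(\pi\eps^2)>\|\omega_0\|_\infty$. Thus $\omega^\eps=0$ a.e.\ on each level set, and Lemma \ref{rear} gives (1). Finally, $\Omega^\eps$ is a steady Euler flow by the last assertion of Lemma \ref{rear} and the constancy of $\psi^\eps$ on each $\partial A_i^\eps$.
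\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{B} with $\omega_0=0$ shows that (1) implies (2), and (2) obviously implies (3). Let $\Omega$ be a steady $k$-patch flow in the unit disc. By the Pohozaev identity, \eqref{tors} and \eqref{sv},
\[
\frac12\int_{\partial D}(\partial_n\psi)^2=-\int_D\Omega\,x\cdot\nabla\psi=2\sum_i\frac{\kappa_i^2}{|A_i|^2}T(A_i)\leq\frac1{4\pi}\sum_i\kappa_i^2 .
\]
Since $\int_{\partial D}\partial_n\psi=-\sum\kappa_i$, the left-hand side is at least $\frac1{4\pi}(\sum\kappa_i)^2$. So \eqref{crit} holds unless both inequalities are equalities.

In that case the $A_i$ are discs, with distinct centers $c_i$, and $\partial_n\psi$ is constant. Near $\partial D$ we have $\psi=\sum\kappa_iG(\cdot,c_i)$, and this function has the same Cauchy data as $(\sum\kappa_i)\Gamma$. By unique continuation the two functions coincide in $D$, which is impossible for $k\geq2$.
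\end{proof}

\section{Proof of Theorem \ref{C}}

As in \cite{CW1}, the solution to the vortex-wave system is obtained as a limit of Euler flows. Along a sequence, $\omega^\eps\to\omega\in\mathcal C$ weakly, and $x_i^\eps\to x_i\in D$ by \eqref{sep}. Partition the indices into groups $\Lambda$ with a common limit $x_\Lambda$, and put $\kappa_\Lambda=\sum_{i\in\Lambda}\kappa_i$. A group with at least two elements is a cluster, hence resonant by Lemma \ref{comp}. So in all cases $\kappa_\Lambda^2=\sum_{i\in\Lambda}\kappa_i^2>0$.

We have $G*\omega^\eps\to G*\omega$ in $C^1_{loc}(D)$, and
\[
\psi^\eps\to\psi=G*\omega+\sum_\Lambda\kappa_\Lambda G(\cdot,x_\Lambda)\quad\text{in }L^2(D).
\]
Therefore $\omega$ maximizes $\int\zeta\psi$ over $\mathcal C$. Away from the points $x_\Lambda$ we have $\psi\in W^{2,2}_{loc}$ and $-\Delta\psi=\omega$, so $\omega=0$ a.e.\ on every level set of $\psi$. Lemma \ref{rear} shows that $\omega$ belongs to $\mathcal R(\omega_0)$, is a nondecreasing function of $\psi$, and satisfies the weak equation for the background. Since $\|\omega^\eps\|_2=\|\omega\|_2$, the convergence is strong.

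Multiply \eqref{zero} by $\kappa_i^2/\eps$ and sum over $i\in\Lambda$. The terms $\int\omega_i\nabla\Gamma*\omega_j$ with $i,j\in\Lambda$ cancel in pairs, and the remaining terms converge. Since $\nabla_xh(x,y)|_{y=x}=\nabla H(x)$, we obtain
\[
\kappa_\Lambda\Big(\nabla G*\omega(x_\Lambda)+\sum_{\Lambda'\neq\Lambda}\kappa_{\Lambda'}\nabla_xG(x_\Lambda,x_{\Lambda'})-\kappa_\Lambda\nabla H(x_\Lambda)\Big)=0 .
\]
This is the equation for the point vortices. If no set is resonant, all groups are singletons, and the choice $\omega_0=0$ gives a critical point of $W$.

Finally, suppose that no set is resonant, that $q<0$, and that all critical points of $W$ are nondegenerate. By Lemma \ref{comp}, the critical points of $W_\tau$ with $W_\tau\geq a_0-1$ lie in a compact subset of $F$ that does not depend on $\tau$. Fix $\tau$ so small that $P_\tau$ vanishes near this set. These points are then nondegenerate critical points of $W$. Choose regular values $a\in[a_0-1,a_0]$ and $b$ of $W_\tau$, with $b$ large. The map \eqref{map} with $b'=b$ factors through $H_*(\{W_\tau\geq a\},\{W_\tau\geq b\})$, so this space has dimension at least $2(k-2)!$. By Lemma \ref{comp} the Morse inequalities apply, and they give at least $2(k-2)!$ critical points. \qed

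\begin{thebibliography}{99}
\bibitem{LM} C. Lacave, E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, SIAM J. Math. Anal. 41 (2009), 1138--1163.
\end{thebibliography}

\end{document}
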